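\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Exact Error of the Three-Parameter\\ Binomial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the total variation and local distances between a sum of
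independent Bernoulli random variables and an arbitrary shifted binomial
distribution, up to absolute constants and for all values of the parameters.
We also give an asymptotic formula with a uniform relative error. For a sum
with variance $\sigma^2\to\infty$, the worst-case total variation error of the
approximation of \v Cekanavi\v cius, Pek\"oz, R\"ollin and Shwartz is
asymptotic to $\sqrt{2/(\pi e)}\,\sigma^{-2}$. That of the best shifted
binomial distribution is asymptotic to $c_*\sigma^{-2}$, with a constant
$c_*=0.062\ldots$ which we identify. These results follow from a comparison
theorem for two Bernoulli sums. It also yields, for every $k$, an approximation
that fits $2k+1$ moments exactly and has the optimal rate $\sigma^{-2k}$.
\end{abstract}

\section{Introduction}

An upper bound on the error of an approximation tells us when the
approximation is safe to use. It does not tell us how large the error really
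is, or whether other values of the parameters would have done better. For the
Poisson-binomial distribution, the law of a sum of independent indicators,
the size of the error is well understood when one parameter is fitted.
\citet{BH} found its exact order for Poisson approximation, \citet{Ehm} did so
for binomial approximation, and asymptotic constants were given by \citet{DP}
and \citet{Roos}. The goal of this paper is to obtain such results when three
or more parameters are fitted.

We first fix notation. Let $W=X_1+\dots+X_m$, where the $X_i\sim\Be(p_i)$ are
independent. We write $q_i=1-p_i$, and similarly $q=1-p$ and $q^*=1-p^*$. Put
\[
 \lambda_j=\sum_{i=1}^m p_i^j,\qquad \sigma^2=\Var W,\qquad \rho=1\vee\sigma,
\]
and assume throughout that $\sigma>0$. For integer-valued $Y$, let
\begin{align*}
 \dtv(W,Y)&=\frac12\sum_{w\in\IZ}|\IP(W=w)-\IP(Y=w)|,\\
 \dloc(W,Y)&=\sup_{w\in\IZ}|\IP(W=w)-\IP(Y=w)|.
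\end{align*}
The unit mass at $s$ is $\delta_s$, the fractional part is $\{\cdot\}$, and
$\|\cdot\|$ is the supremum norm. Two further quantities play a central role:
\begin{equation}\label{gamma}
 p^*=\frac1{\sigma^2}\sum_{i=1}^m p_i^2q_i,\qquad
 \gamma=\sum_{i=1}^m p_iq_i(p_i-p^*)^2 .
\end{equation}
Since $p^*$ and $\gamma/\sigma^2$ are the mean and variance of a distribution
on $[0,1]$, we have $\gamma\le\sigma^2p^*q^*$.

\citet*{CPRS} approximated $W$ by $Y\sim\Bi(n,p)*\delta_s$. Three moments
would be fitted by $p^*$, $n^*=\sigma^2/(p^*q^*)$ and $s^*=\lambda_1-n^*p^*$.
As $n$ and $s$ have to be integers, they took
\begin{equation}\label{choice}
 n=\lfloor n^*\rfloor,\qquad s=\lfloor s^*\rfloor,\qquad p=(\lambda_1-s)/n .
\end{equation}
Their Theorem~2.1 states that
\begin{equation}\label{old}
 \dtv(W,Y)\le K\Bigl(\frac{4\gamma}{1\vee(v/2-1)}
 +\frac{2\lambda_1}{n}\bigl(\{n^*\}+\{s^*\}\bigr)+2\{s^*\}\Bigr)+\eta ,
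\end{equation}
where $K=(1-p^{n+1}-q^{n+1})/\sigma^2$, $v=\sum_i(p_i\wedge q_i)$, and $\eta$
accounts for the mass of $W$ outside the support of $Y$. They deduced that
\begin{equation}\label{oldcor}
 \dtv(W,Y)\le(17+2\lambda_1/n)\sigma^{-2}+2e^{1-\sigma^2/4},
\end{equation}
and gave similar bounds for $\dloc$. The right-hand side of \eqref{old} does
not always have the order of the error. For instance, adding summands with
$p_i=1$ leaves the error unchanged but makes $\lambda_1/n$ arbitrarily large.

Later work has treated other approximating families and dependent summands;
see \citet{Skipper}, \citet{UCV}, \citet{SW} and the survey of \citet{TT}.
Higher accuracy is available from signed measures \citep{Roos,BC}. Upper
bounds for Poisson-binomial distributions with many equal or nearly equal
moments were obtained by \citet{DasP} and \citet{DKS}. The closest recent
two-sided estimate is due to \citet{Kon}. He showed that, if $Y$ is a Bernoulli
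sum with parameters $p_i'\le p_i$, then $\dtv(W,Y)$ is of exact order
\begin{equation}\label{kon}
 1\wedge\frac{\IE W-\IE Y}{\sqrt{1+\sigma^2}} .
\end{equation}
The ordering assumption rules out the cancellation on which moment fitting
relies.

In this article we find the exact order of $\dtv(W,Y)$ and $\dloc(W,Y)$ for
every $W$ and every shifted binomial $Y$, together with their leading terms.
We remove both $\eta$ and $\lambda_1/n$ from \eqref{old}, keeping explicit
constants. We then find the best asymptotic constant in \eqref{oldcor}, first
for the choice \eqref{choice} and then for the best of all choices. The main
tool is a comparison theorem for Bernoulli sums whose parameters cross a
bounded number of times. Up to the values of the constants, \eqref{kon} is the
case of no crossing and Ehm's two-sided estimate is a case of one crossing.
The shifted binomial distribution requires three.

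Section~2 contains the statements and Section~3 the proofs. In Section~4 we
evaluate the optimal constant numerically.

\section{Main results}

We write $A\asymp B$ if $cB\le A\le CB$. Here and in $O(\cdot)$ the constants
are positive and absolute, except in statements involving an integer $r$ or
$k$, where they depend on that integer only. Let $Z$ be standard normal with
density $\varphi$, and let $H_j=(-1)^j\varphi^{(j)}/\varphi$ be the Hermite
polynomials. Given $Y$, put $\sigma_Y^2=\Var Y$ and
\[
 d_j=\kappa_j(W)-\kappa_j(Y),
\]
where $\kappa_j$ is the $j$th cumulant. For $Y\sim\Bi(n,p)*\delta_s$ we have
\begin{equation}\label{d123}
 d_1=\lambda_1-np-s,\qquad d_2=\sigma^2-npq,\qquad
 d_3=2\sigma^2(p-p^*)+(1-2p)d_2 ,
\end{equation}
and we define
\[
 \cE=\frac{|d_1|}{\rho}+\frac{|d_2|}{\rho^2}+\frac{|d_3|}{\rho^3}
      +\frac{\gamma}{\rho^4},\qquad
 R=\frac{d_1}{\rho}H_1+\frac{d_2}{2\rho^2}H_2+\frac{d_3}{6\rho^3}H_3
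      +\frac{\gamma}{4\rho^4}H_4 .
\]

\begin{theorem}\label{main}
Let $Y\sim\Bi(n,p)*\delta_s$ with arbitrary integers $n\ge0$ and $s$ and
arbitrary $p\in[0,1]$. Then
\begin{equation}\label{order}
 \dtv(W,Y)\asymp1\wedge\cE,\qquad
 \dloc(W,Y)\asymp\frac{1\wedge\cE}{1\vee(\sigma\wedge\sigma_Y)} .
\end{equation}
Furthermore, there is an absolute constant $c_0>0$ such that, if $\cE\le c_0$,
\begin{equation}\label{asym}
\begin{split}
 \dtv(W,Y)&=\tfrac12\IE|R(Z)|\,\bigl(1+O(\cE+\rho^{-1})\bigr),\\
 \dloc(W,Y)&=\rho^{-1}\|R\varphi\|\,\bigl(1+O(\cE+\rho^{-1})\bigr).
\end{split}
\end{equation}
\end{theorem}

The polynomial $R$ is what a formal Edgeworth expansion suggests. Subtracting
two such expansions, however, leaves a remainder of the size of a power of
$1/\sigma$, while the distance itself can be arbitrarily small for a given
$\sigma$. The error in \eqref{asym} is relative to the distance.

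We have not computed the constants in \eqref{order}. When the means agree,
there is the following explicit upper bound.

\begin{theorem}\label{explicit}
Let $Y\sim\Bi(n,p)*\delta_s$ with $npq>0$ and $np+s=\lambda_1$. Then
\[
 \dtv(W,Y)\le\Bigl(2\wedge\frac1{npq}\Bigr)
 \Bigl(|\sigma^2-npq|+(\sigma\wedge2\sigma^2)|p-p^*|
 +\frac{4\gamma}{1\vee(2\sigma^2-3/2)}\Bigr).
\]
\end{theorem}

We now apply these theorems to the choice \eqref{choice}. It defines a
distribution when $n\ge1$ and $p\le1$, which is always so if $\sigma^2\ge2$.
Upper limits as $\sigma\to\infty$ are taken over all $m$ and all
$p_1,\dots,p_m$.

\begin{corollary}\label{cor}
Let $Y$ be given by \eqref{choice}, with $n\ge1$ and $p\le1$, and put
\[
 \vartheta=(p^*-q^*)\{s^*\}+(p^*)^2\{n^*\},\qquad \zeta=\{s^*\}+p^*\{n^*\}.
\]
Then
\begin{equation}\label{cororder}
 \dtv(W,Y)\asymp\rho\,\dloc(W,Y)\asymp
 \frac{|\vartheta+\zeta^2/n|}{\rho^2}+\frac{p^*q^*\zeta}{\rho^3}
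 +\frac{\gamma}{\rho^4}.
\end{equation}
Moreover, $\dtv(W,Y)\le5/\sigma^2$, and
\begin{equation}\label{corconst}
 \limsup_{\sigma\to\infty}\sigma^2\dtv(W,Y)=\sqrt{\frac2{\pi e}},\qquad
 \limsup_{\sigma\to\infty}\sigma^3\dloc(W,Y)=\frac1{\sqrt{2\pi}} .
\end{equation}
\end{corollary}

The proof shows that the constant $\sqrt{2/(\pi e)}=0.483\ldots$ is caused
entirely by rounding. It is therefore natural to ask what the best choice of
$n$, $p$ and $s$ achieves. Define
\begin{align}
 N(x,y,t)&=\min_{\omega\in\IR}\tfrac12
   \IE\bigl|(tH_4+yH_3+xH_2+\omega H_1)(Z)\bigr|,\label{N}\\
 \Lambda&=\sup_{\xi\in\IR}\,
   \min\bigl\{N(x,y,1):\ x-\tfrac98y^2\in\xi+2\IZ\bigr\}.\label{Lambda}
\end{align}
Note that $N$ is a norm on $\IR^3$ and is even in $y$.

\begin{theorem}\label{best}
With the infimum taken over all shifted binomial $Y$,
\[
 \limsup_{\sigma\to\infty}\ \sigma^2\inf_Y\dtv(W,Y)=\frac\Lambda{16}
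 =0.062\ldots .
\]
\end{theorem}

Theorem~\ref{main} is a special case of a more general result. Let
$Y=s+\sum_iX_i'$, where $s\in\IZ$ and the finitely many $X_i'\sim\Be(p_i')$
are independent. Define the step function
\begin{equation}\label{Ddef}
 D(t)=\#\{i:p_i>t\}-\#\{i:p_i'>t\}-s,\qquad0<t<1 .
\end{equation}
Zero values are ignored when its sign changes are counted.

\begin{theorem}\label{general}
Let $r\ge1$ and suppose that $D$ changes sign at most $r-1$ times. Then
\eqref{order} and \eqref{asym} hold, with $c_0=1/2$ and with constants
depending only on $r$, when $\cE$ and $R$ are replaced by
\[
 \eps=\sum_{j=1}^r\frac{|d_j|}{\rho^j},\qquad
 R_r=\sum_{j=1}^r\frac{d_j}{j!\,\rho^j}H_j .
\]
\end{theorem}

This allows us to avoid rounding altogether, and to fit more moments. For
$k\ge1$, let $\cC_k$ be the family of distributions
\[
 \delta_s*\Bi(n_1,\tau_1)*\dots*\Bi(n_k,\tau_k)*\Be(\alpha_0)*\dots*\Be(\alpha_k)
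\]
with integers $s$ and $n_l\ge0$, and with
$0\le\alpha_0\le\tau_1\le\alpha_1\le\dots\le\tau_k\le\alpha_k\le1$. Put
\[
 \gamma_k=\min_P\sum_{i=1}^mp_iq_iP(p_i)^2,
\]
where $P$ runs over the real monic polynomials of degree $k$. Thus
$\gamma_1=\gamma$, and the Chebyshev polynomial of $[0,1]$ gives
$\gamma_k\le4^{1-2k}\sigma^2$.

\begin{theorem}\label{higher}
For every $W$ there is a $Y$ with law in $\cC_k$ that has the same first
$2k+1$ moments as $W$ and satisfies
\begin{equation}\label{hi}
 \dtv(W,Y)\asymp\rho\,\dloc(W,Y)\asymp\frac{d_{2k+2}}{\rho^{2k+2}},\qquad
 0\le d_{2k+2}\le(2k+1)!\,\gamma_k .
\end{equation}
In particular, $\dtv(W,Y)=O(\sigma^{-2k})$. Conversely, every $Y$ with law in
$\cC_k$ satisfies
\begin{equation}\label{hilow}
 \dtv(W,Y)\ge c\,\bigl(\gamma_k-(k+1)/4\bigr)\rho^{-2k-2}.
\end{equation}
\end{theorem}

For $p_i=i/(m+1)$ and large $m$ we have $\gamma_k\asymp\sigma^2$, so the rate
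$\sigma^{-2k}$ cannot be improved within $\cC_k$. For $k=1$, the theorem says
that adding two Bernoulli variables to a shifted binomial variable reduces the
error to $O(\gamma/\rho^4)$, with no rounding term.

\section{Proof of the main results}

The cumulant differences $d_j$ are integrals of polynomials against $D$. If
$D$ has few sign changes, then the first few of these integrals control the
integral of any smooth function. This principle is classical in the theory of
moments; see \citet{KS}. We apply it to the logarithm of the ratio of the two
generating functions. That logarithm may be singular at frequency $\pi$, and
we get past the singularity with the maximum principle.

We use two known facts about a sum $S$ of independent Bernoulli variables. Its
distribution is unimodal, and, by Theorem~1 of \citet{BCV},
\begin{equation}\label{bcv}
 \max_w\IP(S=w)\le\tfrac12(\Var S)^{-1/2}.
\end{equation}

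For continuously differentiable $f$ with $f(0)=0$, definition \eqref{Ddef}
gives
\begin{equation}\label{parts}
 \sum_if(p_i)-\sum_if(p_i')-sf(1)=\int_0^1f'(t)D(t)\,dt .
\end{equation}
The $j$th cumulant $\chi_j(t)$ of $\Be(t)$ is a polynomial of degree $j$ with
leading coefficient $(-1)^{j-1}(j-1)!$. It vanishes at $0$, and also at $1$ if
$j\ge2$. Hence $d_j=\int_0^1\chi_j'D$. Put $\bar d=\max_{j\le r}|d_j|$, so
that $\bar d\le\eps\rho^r$. Expanding in the basis $\chi_1',\dots,\chi_r'$, we
see that every polynomial $Q$ of degree less than $r$ satisfies
\begin{equation}\label{poly}
 \Bigl|\int_0^1QD\Bigr|\le C\bar d\max_{[0,1]}|Q| .
\end{equation}

In the next two lemmas the hypothesis of Theorem~\ref{general} is in force.
For $u=a+i\theta$, write
\[
 F(u)=\IE e^{u(W-\lambda_1)},\qquad G(u)=\IE e^{u(Y-\lambda_1)},\qquad
 T(u)=\sum_{j=1}^r\frac{d_ju^j}{j!}.
\]

\begin{lemma}\label{lemL}
There is an analytic function $L$ on the strip $|\theta|<\pi$ such that
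$L(0)=0$, $F=e^LG$, and
\begin{align}
 |L(u)|&\le C\bar d\cos^{-r}(\theta/2)&&\text{if }|a|\le2,\label{L1}\\
 |L(u)-T(u)|&\le C\bar d\,|u|^{r+1}&&\text{if }|u|\le2.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
For $0\le t\le1$,
\begin{equation}\label{re}
 \operatorname{Re}\bigl(e^{-i\theta/2}(1-t+te^u)\bigr)
 =(1-t+te^a)\cos(\theta/2)\ge e^{-|a|}\cos(\theta/2).
\end{equation}
We may therefore apply \eqref{parts} to $f(t)=\log(1-t+te^u)$. This gives
$F=e^LG$ with
\[
 L(u)=\int_0^1\psi(t)D(t)\,dt,\qquad\psi(t)=\frac{e^u-1}{1-t+te^u}.
\]
By \eqref{re}, $|\psi(t)|\le C/\cos(\theta/2)$ when $|a|\le2$.

Let $t_1,\dots,t_{r-1}$ be points at which $D$ changes sign, the list being
completed with zeros if necessary. Put $Q_j(t)=\prod_{l\le j}(t_l-t)$. Then
$Q_{r-1}D$ has constant sign, so \eqref{poly} gives
$\int_0^1|Q_{r-1}D|\le C\bar d$. Iterating the identity
$\psi(t)=\psi(t_l)+\psi(t_l)(t_l-t)\psi(t)$, we obtain
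\[
 \psi(t)=\sum_{j=1}^{r-1}\psi(t_1)\cdots\psi(t_j)\,Q_{j-1}(t)
 +\psi(t_1)\cdots\psi(t_{r-1})\,Q_{r-1}(t)\psi(t).
\]
Integrate against $D$, using \eqref{poly} for the sum and the bound on
$\int_0^1|Q_{r-1}D|$ for the last term. This proves \eqref{L1}. Since $T$ is
the Taylor polynomial of $L$, the maximum principle for $(L-T)/u^{r+1}$ on
$|u|\le2$ gives \eqref{L2}.
\end{proof}

\begin{lemma}\label{lemloc}
Suppose that $\eps\le1/2$. For $w\in\IZ$ and $x=(w-\lambda_1)/\rho$,
\[
 \bigl|\IP(W=w)-\IP(Y=w)-\rho^{-1}R_r(x)\varphi(x)\bigr|
 \le C\eps(\eps+\rho^{-1})\rho^{-1}e^{-|x|}.
\]
\end{lemma}

\begin{proof}
If $X\sim\Be(t)$, then
\[
 |\IE e^{uX}|^2=(\IE e^{aX})^2\bigl(1-4h(a)\sin^2(\theta/2)\bigr),\qquad
 h(a)=\frac{t(1-t)e^a}{(1-t+te^a)^2}.
\]
Here $h(a)$ is the second derivative of $\log\IE e^{aX}$, and it lies between
$e^{-|a|}t(1-t)$ and $e^{|a|}t(1-t)$. It follows that
\[
 |F(u)|\le\exp\bigl\{\sigma^2\bigl(\tfrac12e^{|a|}a^2
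 -2e^{-|a|}\sin^2(\theta/2)\bigr)\bigr\}.
\]
The same bound holds for $e^{ad_1}|G(u)|$, with $\sigma_Y$ in place of
$\sigma$. As $\eps\le1/2$, we have $|d_1|\le\rho/2$ and $|d_2|\le\rho^2/2$.
(For $r=1$, use $|d_2|\le\int_0^1|D|=|d_1|$.) Treating $\sigma\le1$ and
$\sigma>1$ separately, we get
\begin{equation}\label{decay}
 |F(u)|\vee|G(u)|\le Ce^{-c\rho^2\sin^2(\theta/2)},\qquad
 |a|\le2/\rho,\ \theta\in\IR .
\end{equation}

Now let $z=\pm1+iy$ and $u=z/\rho$. We claim that
\begin{equation}\label{claim}
 \bigl|F(u)-G(u)-T(u)e^{z^2/2}\bigr|\le C\eps(\eps+\rho^{-1})e^{-cy^2},
 \qquad|y|\le\pi\rho .
\end{equation}

Suppose first that $|y|\le\rho$. We have $|T(u)|\le\eps|z|^r$, and
$|L(u)-T(u)|\le C\eps\rho^{-1}|z|^{r+1}$ by \eqref{L2}. Taylor's formula gives
\[
 |F-G-FL|=|F|\,|1-e^{-L}-L|\le|L|^2(|F|\vee|G|).
\]
We also have
\begin{equation}\label{gauss}
 |F(u)-e^{z^2/2}|\le C\rho^{-1}|z|^3e^{-cy^2}.
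\end{equation}
For $\sigma\le1$ this is immediate from \eqref{decay}. For $\sigma>1$, note
that by \eqref{re} the third derivative in $u$ of $\log(1-t+te^u)$ is
$O(t(1-t))$ on $|a|,|\theta|\le1$. Thus $\log F(u)=z^2/2+O(|z|^3/\rho)$, and
\eqref{gauss} follows from \eqref{decay} and
$|e^A-e^B|\le|A-B|(|e^A|\vee|e^B|)$. Combining these estimates with
\eqref{decay} proves \eqref{claim} for $|y|\le\rho$.

For the remaining $y$, consider the entire function
\[
 \Psi(u)=\bigl((u-i\pi)^2-4\rho^{-2}\bigr)^r\bigl(F(u)-G(u)\bigr)
\]
on the rectangle $|a|\le2/\rho$, $1\le\theta\le2\pi-1$. The function $|F-G|$
is $2\pi$-periodic in $\theta$, and it is at most $|L|(|F|\vee|G|)$ for
$|\theta|<\pi$. Hence, by \eqref{L1} and \eqref{decay},
\[
 |F(u)-G(u)|\le C\bar d\,e^{-c\rho^2}|\theta-\pi|^{-r}
\]
on the rectangle. On the sides $a=\pm2/\rho$, the first factor of $\Psi$ is
$O(|\theta-\pi|^r)$. So $|\Psi|\le C\bar de^{-c\rho^2}$ on the whole boundary,
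and therefore inside as well. When $|a|=1/\rho$, the first factor has modulus
at least $\rho^{-2r}$. Using periodicity again, we conclude that
\[
 |F(z/\rho)-G(z/\rho)|\le C\eps\rho^{3r}e^{-c\rho^2},\qquad
 \rho\le|y|\le\pi\rho .
\]
The term $T(u)e^{z^2/2}$ satisfies the same bound in this range. After
decreasing $c$, this proves \eqref{claim}.

Finally, choose $\operatorname{Re}z=\pm1$ so that $|e^{-zx}|=e^{-|x|}$.
Fourier inversion gives
\begin{align*}
 \IP(W=w)-\IP(Y=w)&=\frac1{2\pi\rho}\int_{-\pi\rho}^{\pi\rho}
   (F-G)(z/\rho)\,e^{-zx}\,dy,\\
 \rho^{-1}R_r(x)\varphi(x)&=\frac1{2\pi\rho}\int_{-\infty}^{\infty}
   T(z/\rho)\,e^{z^2/2-zx}\,dy .
\end{align*}
The range $|y|>\pi\rho$ contributes $O(\eps\rho^{-2}e^{-|x|})$ to the second
line, and the lemma follows from \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Write $\dtv$ and $\dloc$ for the two distances, and suppose first that
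$\eps\le1/2$. The function $R_r\varphi$ has total variation and Lipschitz
constant $O(\eps)$, and the points $x$ in Lemma~\ref{lemloc} form a grid of
mesh $1/\rho$. Hence
\[
 \dtv=\tfrac12\IE|R_r(Z)|+O(\eps^2+\eps/\rho),\qquad
 \rho\,\dloc=\|R_r\varphi\|+O(\eps^2+\eps/\rho).
\]
All norms on the polynomials of degree at most $r$ are equivalent, so
$\IE|R_r(Z)|\asymp\|R_r\varphi\|\asymp\eps$. This proves \eqref{asym}. It
also shows that $\dtv\le C(1\wedge\eps)$ for all values of $\eps$.

For the lower bound, let $\eps$ be arbitrary. We may assume that
$\dtv\le1/8$. For $|\theta|\le1/\rho$ we have
$|F(i\theta)|\ge1-\sigma^2\theta^2/2\ge1/2$, and so
\[
 |1-e^{-L(i\theta)}|=\frac{|F(i\theta)-G(i\theta)|}{|F(i\theta)|}
 \le4\dtv\le\tfrac12 .
\]
Since $L$ is continuous and $L(0)=0$, it follows that
$|L(i\theta)|\le8\dtv$. For $0<h\le1$, equivalence of norms gives
\[
 \max_{|y|\le1}|T(ihy/\rho)|\ge c\sum_{j=1}^r|d_j|(h/\rho)^j\ge c\eps h^r .
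\]
By \eqref{L2}, therefore, $8\dtv\ge c\eps h^r-C\eps h^{r+1}$. Taking $h$ small,
depending only on $r$, we obtain $\dtv\asymp1\wedge\eps$.

It remains to treat $\dloc$. Put $\rho'=1\vee(\sigma\wedge\sigma_Y)$. If
$\eps\le1/2$, then $\rho'\asymp\rho$, and Lemma~\ref{lemloc} gives
$|\IP(W=w)-\IP(Y=w)|\le C\eps\rho^{-1}e^{-|x|}$. This yields the upper bound,
and also, for $M\ge1$,
\[
 c\eps\le\dtv\le(2M\rho+1)\dloc+C\eps e^{-M}.
\]
If $\eps>1/2$, the upper bound follows from \eqref{bcv}. Chebyshev's
inequality, applied to the variable with the smaller variance, then gives
\[
 c\le\dtv\le(2M\rho'+1)\dloc+M^{-2}.
\]
In both cases a large fixed $M$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The function $D$ is non-increasing on $(0,p)$ and on $[p,1)$, so it changes
sign at most three times. Thus Theorem~\ref{general} applies with $r=4$.

The polynomial $f(t)=t(1-t)(t-p)^2$ equals $\chi_4/6$ plus a linear
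combination of $\chi_2$ and $\chi_3$ with bounded coefficients. It vanishes at
$p$ and at $1$, so \eqref{parts} gives
\[
 \gamma+\sigma^2(p-p^*)^2=\sum_if(p_i)=d_4/6+O(|d_2|+|d_3|).
\]
By \eqref{d123}, $2\sigma^2|p-p^*|\le|d_2|+|d_3|$. Hence
$d_4=6\gamma+O(|d_2|+|d_3|)$. It follows that $\eps\asymp\cE$ and that
$R_4-R=O(\cE/\rho)H_4$. Since $\IE|R(Z)|\asymp\|R\varphi\|\asymp\cE$, the
theorem follows.
\end{proof}

The next proof uses Stein's method. The identity for the Stein operator and
the splitting of $W$ into two parts follow \citet{CPRS}; see also \citet{BC}.
The new point is the continuation of the Stein solution beyond the binomial
support, which makes a tail term unnecessary.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $A=\{w:\IP(W-s=w)\ge\IP(Y-s=w)\}$ and $\beta=\IP(Y-s\in A)$. Then
$\dtv(W,Y)=\IP(W-s\in A)-\beta$. Put $\D g(w)=g(w+1)-g(w)$ and
\[
 \cB g(w)=p(n-w)g(w+1)-qwg(w).
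\]
The equations $\cB g(w)=I_{w\in A}-\beta$, $0\le w\le n$, involve only
$g(1),\dots,g(n)$. By Lemma~1 of \citet{Ehm}, their solution satisfies
\[
 |\D g(w)|\le\frac{1-p^{n+1}-q^{n+1}}{(n+1)pq}\le2\wedge\frac1{npq},\qquad
 1\le w\le n-1 .
\]
We extend it by
\[
 g(w)=\frac{1-\beta}{np+1}\quad(w\le0),\qquad
 g(w)=-\frac{1-\beta}{nq+1}\quad(w\ge n+1).
\]
For $w<0$ and for $w>n$ we then have $\cB g(w)=(np-w)g(w)\ge1-\beta$. Hence
\begin{equation}\label{steinineq}
 \dtv(W,Y)\le\IE\cB g(W-s).
\end{equation}
Note that $g(1)=(I_{0\in A}-\beta)/(np)$. If $0\in A$, then
$1-\beta\le1-q^n\le np$ and $\D g(0)=(1-\beta)/(np(np+1))$. If $0\notin A$,
then $\beta\le np$ and $|\D g(0)|=\beta/(np)+(1-\beta)/(np+1)$. In both cases
$|\D g(0)|\le2\wedge(np)^{-1}$. By symmetry,
$|\D g(n)|\le2\wedge(nq)^{-1}$. Therefore $\|\D g\|\le2\wedge(npq)^{-1}$.

Let $f(w)=g(w-s)$, $W_i=W-X_i$ and $W_{ij}=W-X_i-X_j$. As
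$np+s=\lambda_1$,
\[
 \cB g(w-s)=npq\,\D f(w)-(w-\lambda_1)\bigl(f(w)+p\D f(w)\bigr).
\]
For any function $h$ we have
$\IE[(W-\lambda_1)h(W)]=\sum_ip_iq_i\IE\D h(W_i)$ and
$\IE h(W)=\IE h(W_i)+p_i\IE\D h(W_i)$. These identities give
\begin{equation}\label{steinid}
\begin{split}
 \IE\cB g(W-s)={}&(npq-\sigma^2)\IE\D f(W)
   +(p^*-p)\IE[(W-\lambda_1)\D f(W)]\\
 &+\sum_ip_iq_i(p_i-p^*)\IE\D^2f(W_i).
\end{split}
\end{equation}
For the second term we use $\IE|W-\lambda_1|\le\sigma\wedge2\sigma^2$. In the
last sum, insert $p_i-p^*=\sigma^{-2}\sum_jp_jq_j(p_i-p_j)$ and symmetrize.
Since $\IE h(W_i)-\IE h(W_j)=(p_j-p_i)\IE\D h(W_{ij})$, the sum becomes
\[
 -\frac1{2\sigma^2}\sum_{i\ne j}p_iq_ip_jq_j(p_i-p_j)^2\,\IE\D^3f(W_{ij}).
\]
Its modulus is at most $\gamma\max_{i\ne j}|\IE\D^3f(W_{ij})|$.

Each summand of $W$ has variance at most $1/4$. So $W_{ij}=S_1+S_2$ for two
independent Bernoulli sums with $\Var S_l\ge(\sigma^2-3/4)/2$. By unimodality
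and \eqref{bcv},
\[
 \sum_w|\IP(S_l=w)-\IP(S_l=w-1)|\le2\wedge(\Var S_l)^{-1/2}.
\]
Two summations by parts give
$|\IE\D^3f(W_{ij})|\le4\|\D f\|/(1\vee(2\sigma^2-3/2))$. The theorem now
follows from \eqref{steinineq} and \eqref{steinid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put
\[
 a=np=n^*p^*+\{s^*\},\qquad b=nq=n^*q^*-\{s^*\}-\{n^*\}.
\]
Then $q^*a-p^*b=\zeta$, so that $p-p^*=\zeta/n$. The identity
\[
 npq=\frac{ab}{a+b}=(q^*)^2a+(p^*)^2b-\frac{(q^*a-p^*b)^2}{a+b}
\]
gives $d_2=\vartheta+\zeta^2/n$. Both partial derivatives of $ab/(a+b)$ lie in
$[0,1]$, so $-1\le d_2\le2$. Also $d_1=0$, and
$\sigma^2(p-p^*)=p^*q^*\zeta n^*/n$ with $1\le n^*/n\le2$. By \eqref{d123},
$\cE$ is therefore bounded and has the order of the right-hand side of
\eqref{cororder}. As $1\vee(\sigma\wedge\sigma_Y)\asymp\rho$, \eqref{cororder}
follows from Theorem~\ref{main}.

For the bound $5/\sigma^2$ we may assume that $\sigma^2\ge5$. Then
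$npq\ge\sigma^2-2\ge3\sigma^2/5$ and $n\ge4\sigma^2-1$. The three terms in the
second factor of Theorem~\ref{explicit} are at most $2$, $2\sqrt5/19$ and
$10/17$, and their sum is less than $3$.

As $\sigma\to\infty$ we have $\cE=O(\sigma^{-2})$ and, coefficientwise,
\[
 \sigma^2R=\frac\vartheta2H_2+\frac{\gamma}{4\sigma^2}H_4+O(\sigma^{-1}).
\]
Here $|\vartheta|/2\le(p^*\vee q^*)^2\le1-2p^*q^*$ and
$\gamma/\sigma^2\le p^*q^*$. Moreover,
\[
 \tfrac12\IE|H_2(Z)|=2\varphi(1)=\sqrt{2/(\pi e)},\qquad
 \tfrac18\IE|H_4(Z)|\le\sqrt{24}/8<4\varphi(1),
\]
while $\|H_2\varphi\|=\varphi(0)$ and $\|H_4\varphi\|=3\varphi(0)$. By
\eqref{asym} and the triangle inequality, the upper limits in
\eqref{corconst} are at most the stated values.

For the converse, fix $h>0$ and $p_0=1-q_0\in(0,1)$ with $(p_0/q_0)^3$
irrational. Let $m$ be even, and let half of the $p_i$ equal $p_0+\sqrt{h/m}$
and half equal $p_0-\sqrt{h/m}$. Then $\sigma^2=mp_0q_0-h$,
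$p^*=p_0+(q_0-p_0)h/\sigma^2$ and $\gamma\le h/4$. As $m\to\infty$,
\[
 s^*\to\frac{hp_0}{q_0^2},\qquad
 m-n^*\to\frac{hp_0}{q_0^2}+\frac{hq_0}{p_0^2}.
\]
The ratio of these two limits is irrational. By Kronecker's theorem we can
choose $h$ so that $\{s^*\}$ and $\{n^*\}$ converge to limits as close to $1$
as we wish. If $p_0$ is also close to $1$, the limit of $\sigma^2R$ is
arbitrarily close to $H_2$. This proves \eqref{corconst}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{best}]
All limits are taken along sequences with $\sigma\to\infty$. To $W$ and a
shifted binomial $Y$ we attach the numbers
\[
 \omega=16\sigma d_1,\quad x=8d_2,\quad y=\frac{8d_3}{3\sigma},\quad
 t=\frac{4\gamma}{\sigma^2}\in[0,1],\quad
 y^*=\frac{16}3\sigma\Bigl(p^*-\frac12\Bigr).
\]
By Theorem~\ref{main}, $\sigma^2\dtv(W,Y)$ is bounded if and only if $\omega$,
$x$ and $y$ are bounded. In that case,
\begin{equation}\label{scaled}
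 16\sigma^2\dtv(W,Y)
 =\tfrac12\IE\bigl|(tH_4+yH_3+xH_2+\omega H_1)(Z)\bigr|+o(1).
\end{equation}
If $x$ is bounded, \eqref{d123} gives $y=\frac{16}3\sigma(p-p^*)+o(1)$. If $y$
and $y^*$ are bounded too, then $p=1/2+O(1/\sigma)$ and $n=4\sigma^2+O(1)$, and
hence
\begin{equation}\label{parabola}
 x=8\sigma^2-2n+8n\bigl(p-\tfrac12\bigr)^2
  =8\sigma^2-2n+\tfrac98(y+y^*)^2+o(1).
\end{equation}

\emph{Lower bound.} Fix $\xi$, and let $\sigma\to\infty$ with
$8\sigma^2\in\xi+2\IZ$. Take an even $m\ge\sigma^3$. Let half of the $p_i$
equal $h$ and half equal $1-h$, where $mh(1-h)=\sigma^2$. Then $y^*=0$ and
$t=(1-2h)^2\to1$. Consider any sequence of $Y$ for which $\sigma^2\dtv(W,Y)$
is bounded. By \eqref{parabola}, every limit point of $(x,y)$ satisfies
$x-\frac98y^2\in\xi+2\IZ$. By \eqref{scaled}, the lower limit of
$16\sigma^2\dtv(W,Y)$ is at least the minimum in \eqref{Lambda}. Now take the
supremum over $\xi$.

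\emph{Upper bound.} It suffices to show that every sequence of $W$ has a
subsequence along which $16\sigma^2\dtv(W,Y)\le\Lambda+o(1)$ for suitable $Y$.
Replacing $W$ by $m-W$ if necessary, we may assume that $p^*\le1/2$. We may
also assume that
\[
 p^*\to p_0,\qquad t\to t_0,\qquad y^*\to y_0\in[-\infty,0],\qquad
 8\sigma^2\to\xi\pmod2 .
\]
Let $B_t=\{(x,y):N(x,y,t)\le\Lambda\}$. These sets are compact, convex and
symmetric in $y$, and $B_t\supset tB_1+(1-t)B_0$. By Lemma~\ref{num} below,
\begin{equation}\label{points}
 (\pm2,0)\in B_0,\qquad(1.7,0),\ (3.2,0)\in B_1 .
\end{equation}

\emph{Case 1: $y_0$ is finite.} The image of $B_1$ under $x-\frac98y^2$ is a
compact interval. It meets every coset of $2\IZ$, so its length is at least
$2$. By symmetry and convexity, its right end is attained at a point
$(x_2,0)$, where $x_2$ is the largest first coordinate in $B_1$. Hence there
is $(x_1,y_1)\in B_1$ with
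\[
 x_1\le x_2,\qquad x_2-x_1+\tfrac98y_1^2\ge2 .
\]
After decreasing $|y_1|$ and changing the sign of $y_1$ if necessary, we also
have $\frac98y_1^2\le2$ and $y_1y_0\ge0$. By \eqref{points}, $B_{t_0}$
contains the points
\[
 \bigl(t_0x_2+2(1-t_0),\,0\bigr),\qquad\bigl(t_0x_1-2(1-t_0),\,t_0y_1\bigr).
\]
The values of $x-\frac98(y+y_0)^2$ at these points differ by at least
\[
 t_0(x_2-x_1)+4(1-t_0)+\tfrac98t_0^2y_1^2
 \ge2t_0+4(1-t_0)-\tfrac98y_1^2t_0(1-t_0)\ge2 .
\]
So some $(\bar x,\bar y)\in B_{t_0}$ satisfies
$\bar x-\frac98(\bar y+y_0)^2\in\xi+2\IZ$. Let $\bar\omega$ attain the minimum
defining $N(\bar x,\bar y,t_0)$. Choose integers $n$ with
$8\sigma^2-2n\to\bar x-\frac98(\bar y+y_0)^2$. Then choose $s\in\IZ$, and $p$
within $1/n$ of $p^*+3\bar y/(16\sigma)$, so that $\omega=\bar\omega$. By the
first equality in \eqref{parabola}, $x$ is bounded. Hence $y\to\bar y$ and
$x\to\bar x$, and \eqref{scaled} gives the claim.

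\emph{Case 2: $y_0=-\infty$.} Put $x_0=1.25+1.2t_0$ and $V=\sigma^2-x_0/8$. By
\eqref{points}, $(x,0)\in B_{t_0}$ whenever $|x-x_0|\le3/4$. For $y=0$ the
minimum in \eqref{N} is attained at $\omega=0$, by symmetry and convexity. It
is therefore enough to find $Y$ with
\begin{equation}\label{want}
 np+s=\lambda_1,\qquad p-p^*=o(1/\sigma),\qquad8|npq-V|\le\tfrac34+o(1).
\end{equation}

If $p_0\le0.42$, take $a\in\lambda_1+\IZ$ with $0\le a-\sigma^2/q^*<1$. Since
$a>V$, there is $b_0\ge V$ with $ab_0/(a+b_0)=V$. Take $b\in-\lambda_1+\IZ$
with $|b-b_0|\le1/2$, and put $n=a+b$, $p=a/n$ and $s=\lambda_1-a$. For $b'$
between $b$ and $b_0$ we have $ab'/(a+b')=\sigma^2+O(1)$. Dividing by $a$
gives $a/(a+b')=p^*+O(\sigma^{-2})$, and in particular
$p=p^*+O(\sigma^{-2})$. The derivative of $ab'/(a+b')$ in $b'$ is
$a^2/(a+b')^2$, so $8|npq-V|\le4p_0^2+o(1)$. Thus \eqref{want} holds.

If $p_0>0.42$, take $n=\lfloor n^*\rfloor$, so that
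$V/n=p^*q^*+O(\sigma^{-2})$. The equation $\bar p(1-\bar p)=V/n$ reads
\[
 (\tfrac12-\bar p)^2=(\tfrac12-p^*)^2+O(\sigma^{-2}).
\]
Since $\sigma(\frac12-p^*)\to\infty$, it has a solution
$\bar p=p^*+o(1/\sigma)$. Take $p$ with $|p-\bar p|\le1/(2n)$ and
$s=\lambda_1-np\in\IZ$. Then $8|npq-V|\le4(1-2p_0)+o(1)$, and \eqref{want}
holds again.

The numerical value of $\Lambda/16$ follows from Lemma~\ref{num}.
\end{proof}

The last proof uses an extremal configuration of power sums. Arguments of this
kind go back to \citet{Hoe} and \citet{Urs}; we include the short one that we
need.

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $Y$ have law in $\cC_k$, and suppose that $D(t)<0<D(t')$ for some $t<t'$.
As $D$ is integer-valued, at least two of the $p_i'$ lie in $(t,t']$. By the
interlacing condition, this interval contains some $\tau_l$. So $D$ passes from
negative to positive at most $k$ times, and it has at most $2k+1$ sign
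changes. Thus Theorem~\ref{general} applies with $r=2k+2$.

Apply \eqref{parts} and \eqref{poly} to $f(t)=t(1-t)\prod_l(t-\tau_l)^2$. Since
$f(\alpha_l)\le1/4$, we get
\[
 \gamma_k-(k+1)/4\le C\bar d\le C\eps\rho^{2k+2}.
\]
As $\gamma_k\le\rho^{2k+2}$, this proves \eqref{hilow}.

To construct $Y$, consider the compact set of $(p_1',\dots,p_m')\in[0,1]^m$
with $\sum_i(p_i')^j=\lambda_j$ for $1\le j\le2k+1$. Choose a point in it that
maximizes $\sum_i(p_i')^{2k+2}$, and let $Y$ be the corresponding Bernoulli
sum. Then $d_1=\dots=d_{2k+1}=0$ and
\[
 d_{2k+2}=(2k+1)!\Bigl(\sum_i(p_i')^{2k+2}-\lambda_{2k+2}\Bigr)\ge0 .
\]
If $P$ is monic of degree $k$, then $f(t)=t(1-t)P(t)^2$ has leading
coefficient $-1$, so
\[
 \frac{d_{2k+2}}{(2k+1)!}=\sum_if(p_i)-\sum_if(p_i')\le\sum_if(p_i).
\]
Hence $d_{2k+2}\le(2k+1)!\,\gamma_k$, and $\eps=d_{2k+2}\rho^{-2k-2}$ is
bounded. So \eqref{hi} follows from Theorem~\ref{general} once we show that
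the law of $Y$ is in $\cC_k$.

List the $p_i'$ that lie in $(0,1)$, with multiplicity. Let
$\alpha_0\le\tau_1$ be the two smallest, and delete all entries not exceeding
$\tau_1$. Let $\alpha_1\le\tau_2$ be the two smallest remaining entries, and
continue in this way. Suppose that we obtain $k+1$ pairs,
\[
 0<\alpha_0\le\tau_1<\alpha_1\le\tau_2<\dots<\alpha_k\le\tau_{k+1}<1 .
\]
The polynomial $Q(t)=\prod_{l=0}^k(t-\alpha_l)(t-\tau_{l+1})$ vanishes at each
$\alpha_l$. It is positive at $0$, at $1$ and on each interval
$(\tau_l,\alpha_l)$. For small $h>0$, the polynomial $Q-h$ therefore has
$2k+2$ zeros in $(0,1)$. Replace the $k+1$ pairs by these zeros. By Newton's
identities, the power sums of order at most $2k+1$ do not change, and that of
order $2k+2$ increases by $(2k+2)h$. This contradicts maximality.

So the procedure stops after at most $k$ pairs, with at most one entry left
over. This exhibits the law of $Y$ as a member of $\cC_k$: unused $\alpha_l$
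and $\tau_l$ are set equal to $1$, with $n_l=0$, and the shift is adjusted
accordingly.
\end{proof}

\section{Numerical results}

In this section we locate the constant $\Lambda$ of \eqref{Lambda}. The
argument is independent of Section~3 and needs only a few values of the normal
density.

\begin{lemma}\label{num}
We have $0.993\le\Lambda\le1.004$. Each of $N(\pm2,0,0)$, $N(1.7,0,1)$ and
$N(3.2,0,1)$ is less than $0.99$.
\end{lemma}

\begin{proof}
First, $N(\pm2,0,0)=4\varphi(1)=0.967\ldots$. Let
$P=H_4+yH_3+xH_2+\omega H_1$. Since $\IE P(Z)=0$, every Borel set $A$ satisfies
$\frac12\IE|P(Z)|\ge-\int_AP\varphi$, with equality for $A=\{P\le0\}$. For
$A=[z_1,z_2]\cup[z_3,z_4]$ with $z_1\le z_2\le z_3\le z_4$, put
$S_j=\sum_{i=1}^4(-1)^iz_i^j\varphi(z_i)$. Then
\begin{equation}\label{test}
 -\int_AP\varphi=S_3-3S_1+y(S_2-S_0)+xS_1+\omega S_0 .
\end{equation}
Taking $A=\{P\le0\}$ gives the following values, rounded to four decimals.
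\[
\begin{array}{c|c|c}
 (x,y,\omega)&\text{real zeros of }P&\frac12\IE|P(Z)|\\ \hline
 (1.7,\ 0,\ 0)&\pm0.5720,\ \pm1.9932&0.9601\\
 (3.2,\ 0,\ 0)&\pm1.6940&0.9881\\
 (2.1,\ -0.9,\ -1.2)&-1.7114,\ -0.3367,\ 0.6924,\ 2.2557&1.0035
\end{array}
\]
This proves the second assertion. By convexity, $N(x,y,1)\le1.004$ on the
segment from $(2.1,-0.9)$ to $(3.2,0)$. Along this segment $x-\frac98y^2$ runs
from $1.18875$ to $3.2$, so it meets every coset of $2\IZ$. Hence
$\Lambda\le1.004$.

For the lower bound we prescribe $z_1,z_2,z_3$ and define $z_4>0$ by $S_0=0$.
As $N$ is even in $y$, \eqref{test} then gives
\[
 N(x,y,1)\ge(S_3-3S_1)+S_1x+|S_2|\,|y| .
\]
We use four such inequalities.
\[
\begin{array}{rrrr|rrr}
 z_1&z_2&z_3&z_4&S_3-3S_1&S_1&|S_2|\\ \hline
 -1.7&0&0&1.7&-0.0352&0.3198&0\\
 -1.9&-0.5&0.7&2.3402&1.2583&-0.2096&0.1605\\
 -1.7&-0.35&0.7&2.2596&1.0567&-0.1198&0.2202\\
 -1.6&-0.2&0.7&2.2445&0.8490&-0.0472&0.2594
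\end{array}
\]
Let $N(x,y,1)\le0.993$. The first row gives $x<3.22$, and the last row then
gives $|y|<2$. Suppose that $x\le1.22+\frac98y^2$. Substituting this into the
last three rows gives three lower bounds for $N(x,y,1)$, each concave in
$|y|$. They exceed $0.995$ at both ends of the intervals $[0,0.7]$, $[0.7,1]$
and $[1,2]$, respectively, which is a contradiction. Therefore
$1.22<x-\frac98y^2<3.22$. Taking $\xi=1.22$ in \eqref{Lambda} shows that
$\Lambda\ge0.993$.
\end{proof}

It follows that $0.0620<\Lambda/16<0.0628$. For large $\sigma$, the best
shifted binomial distribution thus reduces the worst-case error of the choice
\eqref{choice} by a factor between $7.7$ and $7.8$.

\end{document}
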